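\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{re}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}

\title{A short proof of asymptotic normality for smoothed isotonic
hazard estimators in the Cox model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Lopuha\"a and Musta: kernel smoothing of the maximum likelihood estimator and of the Grenander-type estimator of an increasing baseline hazard in the Cox model produces two asymptotically equivalent estimators, with a normal limit at rate $n^{m/(2m+1)}$.
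One tangent line argument shows that the primitives of both isotonic estimators lie within $O_p((n^{-1}\log n)^{2/3})$ of the Breslow estimator, which reduces the theorem to the Lindeberg central limit theorem.
The proof needs fewer assumptions than the original one and also justifies undersmoothed confidence intervals.
\end{abstract}

\section{Introduction}
\label{sec:intro}
In the regression model of \citet{Cox72}, the hazard of a right censored lifetime is the product of a parametric covariate effect and an unspecified baseline hazard $\lambda_0$.
When $\lambda_0$ is known to increase, it can be estimated by maximum likelihood, or by the slope of the greatest convex minorant of the Breslow estimator.
Both estimators are step functions and converge at rate $n^{1/3}$ \citep{LN13}.
Their kernel smoothed versions were proposed by \citet{Nane}.
\citet[Theorem~3.5]{LM18} proved that, for an $m$ times differentiable $\lambda_0$, these versions are asymptotically equivalent and asymptotically normal at rate $n^{m/(2m+1)}$.
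The purpose of this paper is to prove that theorem by elementary means.

Without covariates there is a well known route to such results.
One bounds the distance between a cumulative estimator and its convex minorant, in the manner of \citet{KW76}, and integrates by parts to compare the smoothed isotonic estimator with an ordinary kernel estimator.
This was suggested by \citet{Mammen91} and carried out in \citet{GJ13}, \citet{DL14} and \citet{LM17a}; see \citet{DL18} for a survey.
The classical proof of the bound combines Marshall's lemma with the convexity of a linear interpolant \citep[see][]{BW07}.
The general version of \citet{DL14} localizes the minorant of an approximating process with sub-Gaussian increments.
Its authors point out that their argument does not readily extend to diagrams with random abscissae, and the maximum likelihood estimator comes from such a diagram.
For regression with unequally spaced design points, a bound was obtained by \citet{PW06}.

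Having no Kiefer--Wolfowitz bound for the Cox model, \citet{LM18} adapted the $L_2$-method of \citet{GJ14}.
Their proof passes through martingale approximations, tail bounds for an inverse process, pointwise and uniform moment bounds for the isotonic estimator, piecewise constant versions of an influence function, and two entropy calculations.
Most of these steps are done separately for each estimator.
\citet{DM19} later sharpened the tail bounds for the Grenander-type estimator under stronger moment conditions, but we know of no other proof of the theorem.

We prove the missing Kiefer--Wolfowitz bound directly, for both estimators at once.
A convex minorant lies above every line that lies below the diagram.
It is therefore enough to draw the line of slope $\lambda_0(t)$ through the point of the diagram belonging to $t$, and to ask how far this line must be lowered.
At distance $d$ from $t$, the curvature of the cumulative hazard lifts the diagram above the line by an amount of order at least $d^2$.
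The noise is of order at most $r(r+d)$, where $r=(n^{-1}\log n)^{1/3}$.
Completing the square gives the answer $r^2$.
The estimated risk set function causes no difficulty, because it is monotone in time and can be removed from the integrals pathwise.

The individual devices are not new.
Supporting lines are used by \citet{BM15} and \citet{BF17} to differentiate the concave majorant operator, and absorbing noise in a parabola is standard in cube root asymptotics \citep{KP90}.
Our noise bound is a crude form of the oscillation theorem of \citet{Stute82}.
The limit law of the ordinary kernel estimator in the Cox model is also known \citep{Wells94,LM17b}.
Our contribution is Lemma~\ref{le:KW} and its proof, in which these devices handle the random weights and the right end of the support by the same computation for the two estimators.

Section~\ref{sec:model} sets up the model.
In Section~\ref{sec:SI} we define the estimators, state three lemmas and derive the theorem.
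Section~\ref{sec:CI} records a consequence for confidence intervals, and Section~\ref{sec:discussion} comments on the scope of the argument.
All lemmas are proved in Section~\ref{sec:proofs}.

\section{The Cox regression model}
\label{sec:model}
The data are $n$ independent copies $(T_i,\Delta_i,Z_i)$ of $(T,\Delta,Z)$.
Here $T=\min(X,C)$ and $\Delta=\1_{\{X\leq C\}}$, for an event time $X$ and a censoring time $C$, and $Z\in\R^p$ is a covariate.
Given $Z=z$, the variables $X$ and $C$ are independent, nonnegative and absolutely continuous, and $X$ has hazard rate $\lambda_0(t)\mathrm{e}^{\beta_0'z}$.
We put $\Lambda_0(t)=\int_0^t\lambda_0(u)\,\dd u$, and write $\tau_F$, $\tau_G$ and $\tau_H$ for the upper end points of the supports of $X$, $C$ and $T$.
We keep the first two assumptions of \citet{LM18}:
\begin{itemize}
\item[(A1)] $\tau_H=\tau_G<\tau_F\leq\infty$;
\item[(A2)] $\sup_{|\beta-\beta_0|\leq\epsilon}\E\big[|Z|^2\mathrm{e}^{2\beta'Z}\big]<\infty$, for some $\epsilon>0$.
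\end{itemize}
In particular, the ordered follow-up times satisfy $0<T_{(1)}<\dots<T_{(n)}\leq\tau_H<\infty$ almost surely.

Throughout, $\hat\beta_n$ is any estimator with
\begin{equation}
\label{eq:beta}
\hat\beta_n-\beta_0=O_p(n^{-1/2}).
\end{equation}
For the maximum partial likelihood estimator, \eqref{eq:beta} follows from the asymptotic normality of $\sqrt n(\hat\beta_n-\beta_0)$ \citep[Theorem~3.2]{Tsiatis81}.
The original proof relies on the same classical result, and it is the only asymptotic result on the Cox model that we take from the literature.

Define
\[
\Phi(t;\beta)=\E\big[\1_{\{T\geq t\}}\mathrm{e}^{\beta'Z}\big],
\qquad
\Phi_n(t;\beta)=\frac1n\sum_{i=1}^n\1_{\{T_i\geq t\}}\mathrm{e}^{\beta'Z_i},
\]
and abbreviate $\phi=\Phi(\cdot\,;\beta_0)$ and $\phi_n=\Phi_n(\cdot\,;\hat\beta_n)$.
Both functions are non-increasing.
The first is continuous and is positive on $[0,\tau_H)$, and the second is positive on $[0,T_{(n)}]$.
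Let $H^{uc}(t)=\p(T\leq t,\Delta=1)$ and $H_n^{uc}(t)=n^{-1}\sum_{i}\Delta_i\1_{\{T_i\leq t\}}$, and use the same symbols for the associated measures.
Then
\begin{equation}
\label{eq:basic}
\dd H^{uc}=\phi\,\dd\Lambda_0
\qquad\text{and}\qquad
\dd H_n^{uc}=\phi_n\,\dd\Lambda_n,
\end{equation}
where $\Lambda_n(t)=\int_{(0,t]}\phi_n^{-1}\,\dd H_n^{uc}$ is the Breslow estimator.
The first identity holds because, given $Z=z$, an uncensored observation has sub-density $\lambda_0(t)\mathrm{e}^{\beta_0'z}\,\p(T\geq t\mid Z=z)$.
The next estimate is standard \citep[compare Lemmas~3 and~4 in][]{LN13}; we include its short proof in Section~\ref{sec:proofs}.

\begin{lemma}
\label{le:phi}
Suppose that (A2) and \eqref{eq:beta} hold. Then $\|\phi_n-\phi\|_\infty=O_p(n^{-1/2})$.
In particular, $1/\phi_n(M)=O_p(1)$ for every $M<\tau_H$.
\end{lemma}

Finally, fix an integer $m\geq2$. As in \citet{LM18}, the kernel $k$ satisfies
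\begin{equation}
\label{eq:kernel}
\begin{split}
&\text{$k$ vanishes outside $[-1,1]$ and has a bounded derivative;}\\
&\textstyle\int k(y)\,\dd y=1\quad\text{and}\quad\int y^jk(y)\,\dd y=0,\quad j=1,\dots,m-1.
\end{split}
\end{equation}
It may take negative values. For a bandwidth $b=b_n\to0$, we write $k_b(u)=k(u/b)/b$.

\section{Smoothed isotonic estimators}
\label{sec:SI}
The Grenander-type estimator $\tilde\lambda_n$ is the left derivative of the greatest convex minorant of $\Lambda_n$ on $[0,T_{(n)}]$.
To describe the maximum likelihood estimator $\hat\lambda_n$, let $\Psi_n$ be the greatest convex minorant of the points
\begin{equation}
\label{eq:CSD}
P_j=\left(\int_0^{T_{(j)}}\phi_n(u)\,\dd u,\ H_n^{uc}(T_{(j)}-)\right),\qquad j=1,\dots,n.
\end{equation}
Then $\hat\lambda_n=0$ on $[0,T_{(1)})$, and on $[T_{(j)},T_{(j+1)})$ it equals the slope of $\Psi_n$ between the abscissae of $P_j$ and $P_{j+1}$, which is nonnegative.
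This is the description in \citet[Lemma~1]{LN13}, with the diagram shifted horizontally.
For $x\in(0,\tau_H)$ and $b$ so small that $[x-b,x+b]\subset(0,\tau_H)$, the smoothed estimators are
\[
\tilde\lambda_n^{SG}(x)=\int k_b(x-u)\tilde\lambda_n(u)\,\dd u,
\qquad
\hat\lambda_n^{SM}(x)=\int k_b(x-u)\hat\lambda_n(u)\,\dd u.
\]
Values beyond $T_{(n)}$ play no role, since $\p(T_{(n)}>M)\to1$ for every $M<\tau_H$.

The two isotonic estimators differ only through a weight. Let $(\ell,w)$ stand for either of the pairs
\[
(\tilde\lambda_n,\,1)\qquad\text{or}\qquad(\hat\lambda_n,\,\phi_n).
\]
In both cases $w$ is positive and non-increasing on $[0,T_{(n)}]$, and $w/\phi_n$ is non-decreasing there.
On this interval, put
\[
W(t)=\int_0^t w(u)\,\dd u,\qquad
Y(t)=\int_{(0,t]}w\,\dd\Lambda_n,\qquad
L(t)=\int_0^t w(u)\ell(u)\,\dd u.
\]
The first lemma restates the definitions: $L$ is the convex minorant of $Y$ when time is measured by $W$.
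We use no other property of the estimators.

\begin{lemma}
\label{le:char}
For both pairs $(\ell,w)$, the following statements hold almost surely.
\begin{itemize}
\item[(i)] $L\leq Y$ on $[0,T_{(n)})$.
\item[(ii)] If $a_0,a\in\R$ and $a_0+aW\leq Y$ on $[0,T_{(n)}]$, then $a_0+aW\leq L$ on $[0,T_{(n)})$.
\end{itemize}
\end{lemma}

The second lemma bounds the noise, by means of Bernstein's inequality for binomial variables.
From here on, $|I|$ is the length of an interval $I$, and
\[
r=r_n=\left(\frac{\log n}{n}\right)^{1/3}.
\]

\begin{lemma}
\label{le:noise}
Suppose that (A1)--(A2) and \eqref{eq:beta} hold and that $\lambda_0$ is non-decreasing.
For every $0<M<\tau_H$, there are random variables $K_n=O_p(1)$ such that, simultaneously for all intervals $I\subset(0,M]$,
\[
\left|\int_I\phi_n\,\dd(\Lambda_n-\Lambda_0)\right|\leq K_n\,r\,(r+|I|).
\]
\end{lemma}

The curvature comes from the condition that, for some $\kappa>0$,
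\begin{equation}
\label{eq:kappa}
\lambda_0(t)-\lambda_0(s)\geq\kappa(t-s),\qquad 0\leq s\leq t<\tau_H.
\end{equation}
Weighing it against the noise, as described in Section~\ref{sec:intro}, gives the Kiefer--Wolfowitz bound.

\begin{lemma}
\label{le:KW}
Suppose that (A1)--(A2), \eqref{eq:beta} and \eqref{eq:kappa} hold, and let $0<M'<\tau_H$.
Then, for $\ell=\tilde\lambda_n$ as well as for $\ell=\hat\lambda_n$,
\[
\sup_{t\in[0,M']}\left|\Lambda_n(t)-\int_0^t\ell(u)\,\dd u\right|=O_p(r^2).
\]
\end{lemma}

The proofs of these lemmas are postponed to Section~\ref{sec:proofs}. The main theorem follows quickly from the last one.

\begin{theo}
\label{theo:main}
Suppose that (A1)--(A2), \eqref{eq:beta} and \eqref{eq:kappa} hold.
Let $\lambda_0$ be $m\geq2$ times differentiable at $x\in(0,\tau_H)$, let $k$ satisfy \eqref{eq:kernel}, and let $n^{1/(2m+1)}b\to c\in(0,\infty)$.
Then, with $\lambda_n^{SI}$ denoting either $\tilde\lambda_n^{SG}$ or $\hat\lambda_n^{SM}$,
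\begin{equation}
\label{eq:limit}
n^{m/(2m+1)}\big(\lambda_n^{SI}(x)-\lambda_0(x)\big)\xrightarrow{d}N(\mu,\sigma^2),
\end{equation}
where
\[
\mu=\frac{(-c)^m}{m!}\lambda_0^{(m)}(x)\int y^mk(y)\,\dd y,
\qquad
\sigma^2=\frac{\lambda_0(x)}{c\,\Phi(x;\beta_0)}\int k(y)^2\,\dd y.
\]
Moreover,
\begin{equation}
\label{eq:equiv}
n^{m/(2m+1)}\big(\tilde\lambda_n^{SG}(x)-\hat\lambda_n^{SM}(x)\big)\to0\quad\text{in probability.}
\end{equation}
\end{theo}

\begin{proof}
Since $m\geq2$, the bandwidth satisfies
\begin{equation}
\label{eq:band}
b\to0\qquad\text{and}\qquad nb^3/(\log n)^4\to\infty,
\end{equation}
and up to \eqref{eq:CLT} we use nothing else about it.
Fix $M'\in(x,\tau_H)$ and take $n$ so large that $[x-b,x+b]\subset(0,M')$.
By integration by parts and Lemma~\ref{le:KW},
\[
\begin{split}
\left|\lambda_n^{SI}(x)-\int k_b(x-u)\,\dd\Lambda_n(u)\right|
&\leq\frac{2\|k\|_\infty+2\|k'\|_\infty}{b}\sup_{t\in[0,M']}\left|\Lambda_n(t)-\int_0^t\ell(u)\,\dd u\right|\\
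&=O_p(r^2/b).
\end{split}
\]
Let $\bar\xi_n$ be the average of the i.i.d.\ variables $\xi_{n,i}=\Delta_ik_b(x-T_i)/\phi(T_i)$, $i=1,\dots,n$.
By \eqref{eq:basic}, we have $\E|\xi_{n,1}|=\int|k(y)|\lambda_0(x-by)\,\dd y=O(1)$.
Hence Lemma~\ref{le:phi} gives
\[
\left|\int k_b(x-u)\,\dd\Lambda_n(u)-\bar\xi_n\right|
\leq\frac{\|\phi_n-\phi\|_\infty}{\phi_n(M')}\cdot\frac1n\sum_{i=1}^n|\xi_{n,i}|=O_p(n^{-1/2}).
\]
As $\sqrt{nb}\,r^2/b=\{(\log n)^4/(nb^3)\}^{1/6}\to0$, the last two displays show that
\begin{equation}
\label{eq:linear}
\sqrt{nb}\,\big(\lambda_n^{SI}(x)-\bar\xi_n\big)=o_p(1).
\end{equation}

Next, by \eqref{eq:basic} and the continuity of $\lambda_0$ and $\phi$ at $x$,
\[
\begin{split}
\E\xi_{n,1}&=\int k(y)\lambda_0(x-by)\,\dd y=O(1),\\
b\,\E\xi_{n,1}^2&=\int k(y)^2\frac{\lambda_0(x-by)}{\phi(x-by)}\,\dd y
\to\sigma_0^2:=\frac{\lambda_0(x)}{\phi(x)}\int k(y)^2\,\dd y.
\end{split}
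\]
So the variances of the $n$ variables $\sqrt{b/n}\,\xi_{n,i}$ add up to $\sigma_0^2+o(1)$.
These variables are bounded by $\|k\|_\infty/(\sqrt{nb}\,\phi(M'))\to0$, so Lindeberg's condition holds.
Together with \eqref{eq:linear}, this yields
\begin{equation}
\label{eq:CLT}
\sqrt{nb}\left(\lambda_n^{SI}(x)-\int k(y)\lambda_0(x-by)\,\dd y\right)\xrightarrow{d}N(0,\sigma_0^2).
\end{equation}
By Taylor's formula and \eqref{eq:kernel},
\begin{equation}
\label{eq:bias}
\int k(y)\lambda_0(x-by)\,\dd y-\lambda_0(x)
=\frac{(-b)^m}{m!}\lambda_0^{(m)}(x)\int y^mk(y)\,\dd y+o(b^m).
\end{equation}
Finally, $n^{m/(2m+1)}/\sqrt{nb}\to c^{-1/2}$ and $n^{m/(2m+1)}b^m\to c^m$.
Thus \eqref{eq:CLT} and \eqref{eq:bias} give \eqref{eq:limit}.
Since $\bar\xi_n$ is the same for both estimators, \eqref{eq:linear} gives \eqref{eq:equiv}.
\end{proof}

\begin{re}
Theorem~\ref{theo:main} contains Theorem~3.5 of \citet{LM18}, because their positive lower bound on $\lambda_0'$ implies \eqref{eq:kappa}.
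Three of their hypotheses are not needed: the upper bound on $\lambda_0'$, the differentiability of $\Phi(\cdot\,;\beta_0)$ near $x$, and their condition (A3), which asks that $\E[|Z|^2\mathrm{e}^{4\beta'Z}]$ be bounded near $\beta_0$.
\end{re}

\section{Pointwise confidence intervals}
\label{sec:CI}
To avoid estimating $\mu$, \citet{LM18} run their simulations with $m=2$ and the undersmoothing bandwidth $b=n^{-1/4}$.
Their theorem does not cover this choice, and the remainder bound $O_p(b^{-3/2}n^{-13/18})$ in their Lemma~3.4 is negligible only if $n^{2/9}b\to\infty$.
The proof above does cover it.

\begin{cor}
\label{cor:CI}
Assume the conditions of Theorem~\ref{theo:main} with $m=2$, but let the bandwidth satisfy \eqref{eq:band} and $nb^5\to0$ instead.
Let $q_{1-\alpha/2}$ be the standard normal quantile of order $1-\alpha/2$.
Then, for both estimators, the interval
\[
\lambda_n^{SI}(x)\pm q_{1-\alpha/2}\left(\frac{|\lambda_n^{SI}(x)|}{nb\,\phi_n(x)}\int k(y)^2\,\dd y\right)^{1/2}
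\]
contains $\lambda_0(x)$ with probability tending to $1-\alpha$.
\end{cor}

\begin{proof}
The bias \eqref{eq:bias} is $O(b^2)=o((nb)^{-1/2})$, so \eqref{eq:CLT} holds with centering $\lambda_0(x)$.
Moreover, $\sigma_0^2>0$ by \eqref{eq:kappa}.
Now apply Lemma~\ref{le:phi} and Slutsky's lemma.
\end{proof}

\section{Discussion}
\label{sec:discussion}
We compared the isotonic estimators with the Breslow estimator, and never with $\lambda_0$ itself.
For this reason the proof needs neither their consistency nor their rate of convergence, and the inverse processes, moment bounds and entropy calculations of the original proof all disappear.
Nor does it need a strong embedding, a localization of the minorant, or information on the jump points.
Once Lemma~\ref{le:noise} is available, the argument for Lemma~\ref{le:KW} is pathwise, so the dependence between $\hat\beta_n$, $\phi_n$ and $H_n^{uc}$ is irrelevant.

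Like the original theorem, ours concerns an increasing hazard at an interior point.
The estimators in Lemma~\ref{le:KW} are computed from the whole sample, but the bound is asserted only on intervals that stay away from $\tau_H$.
We have not treated decreasing hazards, or the bootstrap procedures that \citet{LM18} also discuss.

\section{Proofs}
\label{sec:proofs}

\begin{proof}[Proof of Lemma~\ref{le:phi}]
By (A2), $\E\mathrm{e}^{2\beta_0'Z}\leq\mathrm{e}^{2|\beta_0|}+\E[|Z|^2\mathrm{e}^{2\beta_0'Z}]<\infty$.
Let $\varepsilon_1,\dots,\varepsilon_n$ be independent random signs, independent of the data. Then
\[
\E\|\Phi_n(\cdot\,;\beta_0)-\phi\|_\infty
\leq\frac2n\,\E\sup_t\bigg|\sum_{i:\,T_i\geq t}\varepsilon_i\mathrm{e}^{\beta_0'Z_i}\bigg|
\leq\frac4{\sqrt n}\big(\E\mathrm{e}^{2\beta_0'Z}\big)^{1/2}.
\]
The first step is the symmetrization inequality \citep[Lemma~2.3.1]{VW96}.
The second is Doob's $L_2$-inequality: given the data, the supremum runs over the partial sums of $n$ independent centered variables.

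Now take a cube centered at $\beta_0$ inside the ball in (A2), and let $\gamma$ run through its vertices.
With probability tending to one, $\hat\beta_n$ lies in the cube.
In that case, by the mean value theorem and the convexity of $\beta\mapsto\mathrm{e}^{\beta'z}$,
\[
\|\phi_n-\Phi_n(\cdot\,;\beta_0)\|_\infty
\leq|\hat\beta_n-\beta_0|\sum_\gamma\frac1n\sum_{i=1}^n|Z_i|\mathrm{e}^{\gamma'Z_i}.
\]
This is $O_p(n^{-1/2})$ by \eqref{eq:beta} and (A2).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:char}]
For $(\tilde\lambda_n,1)$, we have $W(t)=t$ and $Y=\Lambda_n$, and $L$ coincides with the greatest convex minorant of $Y$ on $[0,T_{(n)})$. Both statements are then immediate.

For $(\hat\lambda_n,\phi_n)$, we have $Y=H_n^{uc}$, and the points \eqref{eq:CSD} are $P_j=(W(T_{(j)}),Y(T_{(j)}-))$.
On $[0,T_{(1)})$ there is nothing to prove, since $L=Y=0$.
On $[T_{(1)},T_{(n)}]$ we have $L=\Psi_n\circ W$, because both sides are continuous, vanish at $T_{(1)}$, and have derivative $\phi_n\hat\lambda_n$ between the observations.
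Hence, for $T_{(j)}\leq t<T_{(j+1)}$,
\[
L(t)\leq L(T_{(j+1)})\leq Y(T_{(j+1)}-)=Y(t),
\]
which is (i).
If $a_0+aW\leq Y$, then taking left limits shows that the line $s\mapsto a_0+as$ lies below every $P_j$.
It therefore lies below $\Psi_n$, which gives (ii).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:noise}]
An interval $I$ splits into at most $1+|I|/r$ intervals of length at most $r$.
So it suffices to bound the integral by $O_p(r^2)$, uniformly over intervals $J\subset(0,M]$ with $|J|\leq r$.
By \eqref{eq:basic},
\[
\int_J\phi_n\,\dd(\Lambda_n-\Lambda_0)=(H_n^{uc}-H^{uc})(J)+\int_J(\phi-\phi_n)\,\dd\Lambda_0.
\]
The last term is at most $r\lambda_0(M)\|\phi_n-\phi\|_\infty=o_p(r^2)$ in absolute value.

For the other term, let $B\geq1$ be a bound for the density $\phi\lambda_0$ of $H^{uc}$ on $(0,M]$.
Divide $(0,M]$ into $\lceil M/r^2\rceil$ cells of equal length.
Call a union of consecutive cells a block if its length is at most $3r$.
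For a block $A$, the variable $nH_n^{uc}(A)$ is binomial with success probability $H^{uc}(A)\leq3Br$.
Since $r\leq1$ and $nr^3=\log n$, Bernstein's inequality gives
\[
\p\big(|(H_n^{uc}-H^{uc})(A)|>6Br^2\big)
\leq2\exp\left(-\frac{36B^2nr^4}{6Br+4Br^2}\right)\leq2n^{-3}.
\]
There are $O(r^{-4})=O(n^{4/3})$ blocks.
Hence, with probability tending to one, no block has a deviation larger than $6Br^2$.
Every $J$ satisfies $A^-\subset J\subset A^+$, for two blocks that differ by at most two cells, where $A^-$ may be empty.
As $H^{uc}(A^+\setminus A^-)\leq2Br^2$, on the same event we have $|(H_n^{uc}-H^{uc})(J)|\leq8Br^2$ for all $J$.
\end{proof}

To remove monotone weights we use Abel's inequality, in the following form.
If $\nu$ is a finite signed measure on an interval $I$, and $g$ is non-decreasing with $0\leq g\leq\bar g$ on $I$, then
\begin{equation}
\label{eq:Abel}
\left|\int_Ig\,\dd\nu\right|
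=\left|\int_0^{\bar g}\nu\big(\{u\in I:g(u)>y\}\big)\,\dd y\right|
\leq\bar g\,\sup_{J\subset I}|\nu(J)|,
\end{equation}
where the supremum is over intervals $J$.
The equality is Fubini's theorem, and the inequality holds because the level sets are intervals.

\begin{proof}[Proof of Lemma~\ref{le:KW}]
Since $\tau_H<\infty$, we can choose $M\in(M',\tau_H)$ so close to $\tau_H$ that
\begin{equation}
\label{eq:M}
\lambda_0(M')(\tau_H-M)\leq\frac\kappa4(M-M')^2.
\end{equation}
We work on the event $\{T_{(n)}>M\}$, whose probability tends to one.
With $K_n$ from Lemma~\ref{le:noise}, put
\[
Q_n=\frac{K_n}{\phi_n(M)}=O_p(1),
\qquad
\rho_n=\left(Q_n+\frac{Q_n^2}{\kappa}\right)r^2=O_p(r^2).
\]
Fix $t\in[0,M']$. The height of the diagram above the line of slope $\lambda_0(t)$ through $(W(t),Y(t))$ is
\[
\Gamma(v)=Y(v)-Y(t)-\lambda_0(t)\big(W(v)-W(t)\big),\qquad v\in[0,T_{(n)}].
\]
We claim that $\Gamma\geq-w(M)\rho_n$.

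First let $v\leq M$, and write $I=(t\wedge v,t\vee v]$ and $d=|v-t|$. Since $\lambda_0$ is increasing,
\[
\Gamma(v)\geq\int_Iw(u)\,|\lambda_0(u)-\lambda_0(t)|\,\dd u-\left|\int_Iw\,\dd(\Lambda_n-\Lambda_0)\right|.
\]
By \eqref{eq:kappa}, the first integral is at least $w(M)\kappa d^2/2$.
To the second, apply \eqref{eq:Abel} with $g=w/\phi_n$ and $\dd\nu=\phi_n\,\dd(\Lambda_n-\Lambda_0)$.
By Lemma~\ref{le:noise}, its absolute value is at most $w(M)Q_nr(r+d)$.
Since $Q_nrd\leq\kappa d^2/4+Q_n^2r^2/\kappa$, we obtain
\begin{equation}
\label{eq:parabola}
\Gamma(v)\geq w(M)\left\{\frac\kappa4(v-t)^2-\rho_n\right\},\qquad v\in[0,M].
\end{equation}
Next let $M<v\leq T_{(n)}$.
Because $Y$ is non-decreasing and $w$ is non-increasing,
\[
\Gamma(v)\geq\Gamma(M)-w(M)\lambda_0(M')(\tau_H-M)\geq-w(M)\rho_n,
\]
where the last step uses \eqref{eq:parabola} at $v=M$ and \eqref{eq:M}.
This proves the claim.

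The claim says that $Y(t)-w(M)\rho_n+\lambda_0(t)(W-W(t))\leq Y$ on $[0,T_{(n)}]$.
Apply Lemma~\ref{le:char} and evaluate at $t$. As $\rho_n$ does not depend on $t$, we find
\[
0\leq Y(t)-L(t)\leq w(M)\rho_n,\qquad\text{for all }t\in[0,M'].
\]
The mass that $\dd(Y-L)$ gives to a subinterval of $(0,M']$ is a difference of two values or left limits of $Y-L$, so it is at most $w(M)\rho_n$ in absolute value.
A second application of \eqref{eq:Abel}, now with $g=1/w\leq1/w(M)$, gives
\[
\left|\Lambda_n(t)-\int_0^t\ell(u)\,\dd u\right|
=\left|\int_{(0,t]}\frac1w\,\dd(Y-L)\right|\leq\rho_n,
\qquad\text{for all }t\in[0,M'].\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem[Balabdaoui and Wellner(2007)]{BW07}
Balabdaoui, F. and Wellner, J.~A. (2007).
A Kiefer--Wolfowitz theorem for convex densities.
\emph{IMS Lecture Notes Monogr. Ser.} \textbf{55}, 1--31.

\bibitem[Beare and Fang(2017)]{BF17}
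Beare, B.~K. and Fang, Z. (2017).
Weak convergence of the least concave majorant of estimators for a concave distribution function.
\emph{Electron. J. Stat.} \textbf{11}, 3841--3870.

\bibitem[Beare and Moon(2015)]{BM15}
Beare, B.~K. and Moon, J.-M. (2015).
Nonparametric tests of density ratio ordering.
\emph{Econometric Theory} \textbf{31}, 471--492.

\bibitem[Cox(1972)]{Cox72}
Cox, D.~R. (1972).
Regression models and life-tables.
\emph{J. Roy. Statist. Soc. Ser. B} \textbf{34}, 187--220.

\bibitem[Durot and Lopuha\"a(2014)]{DL14}
Durot, C. and Lopuha\"a, H.~P. (2014).
A Kiefer--Wolfowitz type of result in a general setting, with an application to smooth monotone estimation.
\emph{Electron. J. Stat.} \textbf{8}, 2479--2513.

\bibitem[Durot and Lopuha\"a(2018)]{DL18}
Durot, C. and Lopuha\"a, H.~P. (2018).
Limit theory in monotone function estimation.
\emph{Statist. Sci.} \textbf{33}, 547--567.

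\bibitem[Durot and Musta(2019)]{DM19}
Durot, C. and Musta, E. (2019).
On the $L_p$ error of the Grenander-type estimator in the Cox model.
arXiv:1907.06933.

\bibitem[Groeneboom and Jongbloed(2013)]{GJ13}
Groeneboom, P. and Jongbloed, G. (2013).
Smooth and non-smooth estimates of a monotone hazard.
\emph{IMS Collections} \textbf{9}, 174--196.

\bibitem[Groeneboom and Jongbloed(2014)]{GJ14}
Groeneboom, P. and Jongbloed, G. (2014).
\emph{Nonparametric Estimation under Shape Constraints}.
Cambridge University Press.

\bibitem[Kiefer and Wolfowitz(1976)]{KW76}
Kiefer, J. and Wolfowitz, J. (1976).
Asymptotically minimax estimation of concave and convex distribution functions.
\emph{Z. Wahrsch. Verw. Gebiete} \textbf{34}, 73--85.

\bibitem[Kim and Pollard(1990)]{KP90}
Kim, J. and Pollard, D. (1990).
Cube root asymptotics.
\emph{Ann. Statist.} \textbf{18}, 191--219.

\bibitem[Lopuha\"a and Musta(2017a)]{LM17a}
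Lopuha\"a, H.~P. and Musta, E. (2017a).
Smooth estimation of a monotone hazard and a monotone density under random censoring.
\emph{Stat. Neerl.} \textbf{71}, 58--82.

\bibitem[Lopuha\"a and Musta(2017b)]{LM17b}
Lopuha\"a, H.~P. and Musta, E. (2017b).
Isotonized smooth estimators of a monotone baseline hazard in the Cox model.
\emph{J. Statist. Plann. Inference} \textbf{191}, 43--67.

\bibitem[Lopuha\"a and Musta(2018)]{LM18}
Lopuha\"a, H.~P. and Musta, E. (2018).
Smoothed isotonic estimators of a monotone baseline hazard in the Cox model.
\emph{Scand. J. Stat.} \textbf{45}, 753--791.
Numbering follows arXiv:1609.06617.

\bibitem[Lopuha\"a and Nane(2013)]{LN13}
Lopuha\"a, H.~P. and Nane, G.~F. (2013).
Shape constrained non-parametric estimators of the baseline distribution in Cox proportional hazards model.
\emph{Scand. J. Stat.} \textbf{40}, 619--646.

\bibitem[Mammen(1991)]{Mammen91}
Mammen, E. (1991).
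Estimating a smooth monotone regression function.
\emph{Ann. Statist.} \textbf{19}, 724--740.

\bibitem[Nane(2013)]{Nane}
Nane, G.~F. (2013).
\emph{Shape Constrained Nonparametric Estimation in the Cox Model}.
PhD thesis, Delft University of Technology.

\bibitem[Pal and Woodroofe(2006)]{PW06}
Pal, J.~K. and Woodroofe, M. (2006).
On the distance between cumulative sum diagram and its greatest convex minorant for unequally spaced design points.
\emph{Scand. J. Stat.} \textbf{33}, 279--291.

\bibitem[Stute(1982)]{Stute82}
Stute, W. (1982).
The oscillation behavior of empirical processes.
\emph{Ann. Probab.} \textbf{10}, 86--107.

\bibitem[Tsiatis(1981)]{Tsiatis81}
Tsiatis, A.~A. (1981).
A large sample study of Cox's regression model.
\emph{Ann. Statist.} \textbf{9}, 93--108.

\bibitem[van der Vaart and Wellner(1996)]{VW96}
van der Vaart, A.~W. and Wellner, J.~A. (1996).
\emph{Weak Convergence and Empirical Processes}.
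Springer, New York.

\bibitem[Wells(1994)]{Wells94}
Wells, M.~T. (1994).
Nonparametric kernel estimation in counting processes with explanatory variables.
\emph{Biometrika} \textbf{81}, 795--801.

\end{thebibliography}

\end{document}
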